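# Gauge Field Theory Vacuum and the Causal Limit of Inflation without Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly an isotropic gauge field can accelerate a Friedmann universe if its effective Lagrangian is stable, causal and has zero vacuum energy. For every gauge group and every such Lagrangian the equation of state obeys $w\ge-2/3$. When the nonlinearity is a polarisation of the gauge couplings and $\theta$-angles, the bound is $w\ge-7/15$, and this number is optimal. We construct SU(2) Lagrangians that are hyperbolic and causal on every background and come arbitrarily close to it. They have exact Type I–IV cosmological solutions of positive energy density, one of them nonsingular. They also have flat solutions with any prescribed number of e-foldings of acceleration and an exit to radiation. Thus causality implies the strong energy condition for one gauge field, but not for three.

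## 1 *Introduction*

This article concerns the accelerated expansion that a gauge field can produce through the nonlinearity of its effective Lagrangian, with no scalar field and no cosmological constant.

We set the speed of light to one. The Friedmann equations are

$$\dot a^2+k=\frac{8\pi G}{3}\,\epsilon a^2,\qquad \frac{\ddot a}{a}=-\frac{4\pi G}{3}(\epsilon+3p).\tag{1.1}$$

For $\epsilon>0$, acceleration requires $w=p/\epsilon<-1/3$, and slow-roll inflation requires $w\simeq-1$.

Savvidy [1] solved (1.1) with the equation of state of the one-loop Yang–Mills vacuum,

$$\epsilon=\mathcal A\Lambda^4x(\ln x-1),\qquad \epsilon+3p=2\mathcal A\Lambda^4x(\ln x+1),\qquad x=\frac{2g^2\mathcal F}{\Lambda^4}\propto a^{-4},\tag{1.2}$$

where $\mathcal F=\frac14F^a_{\mu\nu}F^{a\mu\nu}$ and $\mathcal A>0$. He found four types of solutions for $k=-1$. Type II is nonsingular, and Types II and IV accelerate.

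Acceleration in (1.2) needs $\ln x<-1$. There both the energy density and the kinetic coefficient $-\partial\mathcal L/\partial\mathcal F=2g^2\mathcal A\ln x$ are negative, so the gluons are ghosts. By (1.1) the acceleration occurs only for $k=-1$ and with $\dot a<1$. The 53 e-foldings of [1] are therefore accumulated in an almost linear expansion.

Other gauge field mechanisms have been proposed. The chromoelectric condensate gives de Sitter space, at a point where the kinetic coefficient vanishes [2]. Non-Abelian Born–Infeld cosmology reaches $w=-1/3$ but does not accelerate [3]. Gauge-flation [4] and gaugid inflation [5] have $w\simeq-1$, and their stability was established near the inflating background.

For one Abelian field the conditions for causality on all backgrounds are known [6]. Russo and Townsend [7] proved that, for a parity-even Lagrangian with zero vacuum energy, these conditions imply the strong energy condition. To our knowledge it was not known whether an everywhere causal theory of several gauge fields can accelerate the universe, or by how much.

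In Section 2 we formulate stability and causality for a general effective Lagrangian. In Section 3 we prove, for every gauge group, that

$$\epsilon\ge0,\qquad p\ge-\tfrac23\,\epsilon.\tag{1.3}$$

In Section 4 we treat a polarisable vacuum, defined in (4.1), and obtain

$$p\ge-\tfrac7{15}\,\epsilon,\qquad \dot a^2(t_2)+k\le\sqrt{\tfrac32}\,\big(\dot a^2(t_1)+k\big).\tag{1.4}$$

The second inequality holds for $a(t_2)\ge a(t_1)$ when the field dilutes as $a^{-2}$, as it does in [1].

In Section 5 we construct SU(2) Lagrangians that are stable and causal for all fields. In Section 6 we show that they have exact Type I–IV solutions with $\epsilon>0$, and that neither constant in (1.4) can be improved. In Section 7 we obtain flat solutions that accelerate for any prescribed number of e-foldings and end in a radiation era.

The scenario of [1] is thus realised without ghosts or negative energy, and its greatest possible strength is determined. Our Lagrangians are constructed rather than computed from a loop expansion. They do not give slow-roll inflation, which (1.3) excludes. We do not claim that the constant $2/3$ is optimal.

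## 2 *Stability, Causality and the Yang–Mills Equation of State*

Let $\mathcal L(F)$ be a smooth, Lorentz and gauge invariant function of the field strength, minimally coupled to gravity. Put $D=\partial\mathcal L/\partial E$ and $H=-\partial\mathcal L/\partial B$. Scalar products include the sum over colours, and $D\times B=\sum_aD^a\times B^a$.

We assume that $\mathcal L_{EE}>0$ and that $E\mapsto D$ is a bijection onto all values of $D$ at fixed $B$. The energy density

$$\mathcal E(X)=\max_E\,(D\cdot E-\mathcal L),\qquad X=(D,B),\tag{2.1}$$

is then smooth, with gradient $Y=(E,H)$. The vacuum energy is $\mathcal E(0)=0$. The stress and the momentum density are

$$T_{ij}=(X\cdot Y-\mathcal E)\delta_{ij}-X_i\cdot Y_j,\qquad P=D\times B=E\times H.\tag{2.2}$$

The last equality expresses Lorentz invariance.

Consider a short wave of speed $c$ along a unit vector $n$. Colour commutators and gravity contribute only lower-order terms, so

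$$c\,\delta D=-n\times\delta H,\qquad c\,\delta B=n\times\delta E.\tag{2.3}$$

On the space of variations $\zeta=(\delta D,\delta B)$ transverse to $n$ this reads $c\zeta=JW\zeta$. Here $W$ is the restriction of the Hessian of $\mathcal E$, and $J\zeta=(-n\times\delta B,\ n\times\delta D)$. The operator $J$ is symmetric, $J^2=1$, and $\zeta\cdot J\zeta=2n\cdot(\delta D\times\delta B)$.

We require two properties of every background $X$.

**Stability.** For some observer all short waves carry nonnegative energy (compare [8]). That is, there is a velocity $v$, $|v|<1$, such that for all $n$ and all transverse $\zeta$

$$\delta^2(\mathcal E-v\cdot P)=\zeta\cdot\big(W-(v\cdot n)J\big)\zeta\ge0.\tag{2.4}$$

**Causality.** All eigenvalues of $JW$ satisfy $|c|\le1$.

Condition (2.4) excludes ghosts and gradient instabilities. It says nothing about modes of long wavelength.

In a Friedmann universe of any curvature, the field $X=(X_1,X_2,X_3)$ at a point is invariant under rotations up to a gauge transformation. For Abelian fields a global symmetry plays the role of the gauge transformation. We introduce

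$$f(x,y,z)=\mathcal E(xX_1,\,yX_2,\,zX_3).\tag{2.5}$$

Rotations by $\pi$ show that $f$ is unchanged when two of its arguments change sign. Rotations by $\pi/2$, combined with gauge transformations, show that $f$ is symmetric. From (2.2),

$$f(0,0,0)=0,\qquad f(1,1,1)=\epsilon,\qquad \partial_if(1,1,1)=\tfrac12(\epsilon+p).\tag{2.6}$$

Each state in (2.5) is invariant, up to gauge, under the rotations by $\pi$ about the three axes. The velocities allowed in (2.4) form a convex set with the same invariance. Averaging shows that $v=0$ is allowed, so $W\ge0$. A variation of $x$ and $y$ is transverse to the third axis. Hence ***$f$ is convex in any two of its arguments when the third is fixed.***

Now we use causality. The identity $P=E\times H$ gives $X_\perp\cdot JX_\perp=Y_\perp\cdot JY_\perp$ for all $X$. Differentiating with respect to $X_\perp$, we find $JX_\perp=WJY_\perp$.

For the states (2.5) the symmetric matrix $S=W^{1/2}JW^{1/2}$ has the eigenvalues of $JW$, so $\|S\|\le1$. Since $W^{1/2}X_\perp=S\,W^{1/2}JY_\perp$,

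$$X_\perp\cdot WX_\perp\le JY_\perp\cdot WJY_\perp=X_\perp\cdot Y_\perp.\tag{2.7}$$

With $n$ along the third axis this becomes

$$\lambda\varphi''(\lambda)\le\varphi'(\lambda)\quad(\lambda>0),\qquad \varphi(\lambda)=f(\lambda,\lambda,1).\tag{2.8}$$

## 3 *The Equation of State of an Arbitrary Effective Lagrangian*

The functions $\varphi(\lambda)$ and $f(\lambda,0,0)$ are even and convex. Therefore

$$\epsilon\ge\varphi(0)\ge0,\qquad \epsilon+p=\varphi'(1)\ge0.\tag{3.1}$$

By (2.8) the ratio $\varphi'/\lambda$ does not increase, so

$$f(2,2,1)\le\epsilon+\tfrac32(\epsilon+p).\tag{3.2}$$

In the plane $x=2$ we have $(2,1,0)=\frac23(2,2,1)+\frac13(2,-1,-2)$, and by symmetry $f$ has the same value at the last two points. Convexity in this plane, and then in the plane $z=0$, gives

$$f(1,\tfrac12,0)\le\tfrac12f(2,1,0)\le\tfrac12\epsilon+\tfrac34(\epsilon+p).\tag{3.3}$$

In the plane $x=1$ the function lies above its tangent at $(1,1,1)$:

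$$f(1,\tfrac12,0)\ge\epsilon-\tfrac34(\epsilon+p).\tag{3.4}$$

Comparing (3.3) and (3.4), we obtain $\epsilon+p\ge\epsilon/3$, that is,

$$\boxed{\,w\ge-2/3\,}\tag{3.5}$$

This holds at every instant of every isotropic solution, whatever the non-Abelian dynamics.

The proof used only fields whose components are at most twice the cosmological ones. Hence no modification of the Lagrangians of [4, 5] away from their slow-roll solutions can make them stable and causal in this range while keeping zero vacuum energy.

The conclusion survives moderate superluminality. If $|c|\le c_m$, the right-hand side of (2.8) acquires a factor $c_m^2$, and the same steps give

$$\frac1{1+w}\le\frac32+\frac{2^{1+c_m^2}-1}{1+c_m^2}.\tag{3.6}$$

Stability alone limits the total effect of a freely diluting field. For $0<s\le1$,

$$(s,s,s)=\tfrac{s}{1+s}(s,s,1)+\tfrac{s}{1+s}(s,1,s)+\tfrac{1-s}{1+s}(s,0,0).$$

The values of $f$ on the right are at most $\epsilon$, $\epsilon$ and $s\epsilon$, so $f(s,s,s)\le3s\epsilon$. If $X\propto a^{-2}$, we take $s=a_1^2/a_2^2$ and find that $\epsilon a^2$ can at most triple during the expansion.

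Finally, suppose that $\mathcal L$ depends only on $\mathcal F$ and $\mathcal G=E\cdot B$, as in [1, 4]. Then $\mathcal E$ depends only on $D^2$, $B^2$ and $D\cdot B$, and $f$ only on $x^2+y^2+z^2$. So $f(s,s,s)=f(\sqrt3s,0,0)$ is convex in $s$ and vanishes at $s=0$. This gives $\epsilon\le\frac32(\epsilon+p)$, which is the strong energy condition, as in [7]. An everywhere stable accelerating theory must therefore involve further invariants.

## 4 *Vacuum Polarisation and the Optimal Bound*

The bilinear Lorentz invariants are

$$\mathcal F^{ab}=\tfrac12(B^a\cdot B^b-E^a\cdot E^b),\qquad \mathcal G^{ab}=\tfrac12(E^a\cdot B^b+E^b\cdot B^a).$$

We call the vacuum *polarisable* if

$$\mathcal L(F)=\max_{K>0,\ \theta}\big[-K_{ab}\mathcal F^{ab}+\theta_{ab}\mathcal G^{ab}-V(K,\theta)\big],\tag{4.1}$$

where $K$ and $\theta$ are real symmetric matrices, $V$ is arbitrary, and the maximum is attained. The vacuum then responds to the field by adjusting its couplings and $\theta$-angles. The matrices $K,\theta$ do not propagate. For one Abelian field, (4.1) is the convexity in $(\mathcal F,\mathcal G)$ that causality requires [6, 7].

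Fix $K,\theta$ at their values for the cosmological field. Then (2.1) and (4.1) give, for every $X'$,

$$\mathcal E(X')\le V+\tfrac12\sum_iX'_i\cdot MX'_i,\qquad M=\begin{pmatrix}K^{-1}&-K^{-1}\theta\\-\theta K^{-1}&K+\theta K^{-1}\theta\end{pmatrix}>0,\tag{4.2}$$

with equality at $X'=X$. The gradients of the two sides agree there, so by (2.6) the three terms of the sum are equal. Writing $\rho=\frac12\sum_iX_i\cdot MX_i\ge0$, we have

$$f\le V+\tfrac\rho3(x^2+y^2+z^2),\qquad \epsilon=\rho+V,\qquad p=\tfrac\rho3-V.\tag{4.3}$$

We now use the lamination and translation methods of the theory of composites [9, 10]. Put

$$(x,y,z)=(\alpha_2+\alpha_3,\ \alpha_1+\alpha_3,\ \alpha_1+\alpha_2),\qquad \Phi=f+\tfrac{2\rho}3(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1).$$

A change of one $\alpha_i$ leaves one of $x,y,z$ fixed, and the added term is linear in each $\alpha_i$. So $\Phi$ is convex in each $\alpha_i$ separately. With $\sigma=\alpha_1+\alpha_2+\alpha_3$, (4.3) gives

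$$\Phi(0)=0,\qquad \Phi\le V+\tfrac{2\rho}3\sigma^2.\tag{4.4}$$

Fix $u>0$. The linear function $\ell=(V+\frac23\rho u^2)\,\sigma/u$ satisfies $\Phi\le\ell$ at the origin and on the plane $\sigma=u$. This inequality extends to the simplex $\alpha_i\ge0$, $\sigma\le u$ in three steps:

1. Convexity in $\alpha_1$ extends it to the edge $\alpha_2=\alpha_3=0$.
2. Segments in the direction $\alpha_2$, from this edge to the plane $\sigma=u$, extend it to the face $\alpha_3=0$.
3. Segments in the direction $\alpha_3$ fill the simplex.

At $\alpha_i=s/2$ we obtain

$$f(s,s,s)\le s\Big(\frac{3V}{2u}+\rho u\Big)-\frac{\rho s^2}2,\qquad u\ge\frac{3s}2.\tag{4.5}$$

For $s=1$ this reads $(u-\frac32)(\rho u-V)\ge0$. Letting $u$ decrease to $3/2$, we get $V\le\frac32\rho$. By (4.3),

$$\boxed{\,w\ge-7/15\,}\tag{4.6}$$

The factor $3/2$ is the familiar enhancement of a magnetic field at the equator of a sphere that expels it. If $V$ were larger, the homogeneous state could lower its energy by opening bubbles of field-free vacuum.

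Next take $u=\sqrt{3/2}$ in (4.5), which is allowed for $s\le\sqrt{2/3}$. It gives $f(s,s,s)\le\sqrt{3/2}\,s\epsilon$. For $\sqrt{2/3}\le s\le1$ the same inequality follows from $f(s,s,s)\le V+\rho s^2\le\epsilon$. Thus for $X\propto a^{-2}$,

$$\boxed{\,\epsilon_2a_2^2\le\sqrt{3/2}\ \epsilon_1a_1^2\qquad(a_2\ge a_1)\,}\tag{4.7}$$

Together with (1.1) this proves (1.4).

In a flat universe the comoving Hubble radius can therefore shrink by at most $(3/2)^{1/4}$, and such a field cannot solve the horizon problem. We have not proved (4.7) for fields that do not dilute freely. The bound (4.6) needs no such assumption.

## 5 *An Everywhere Causal Effective Lagrangian*

We take the group SU(2) and use units in which the mass scale $\mu$ of the nonlinearity is one. The building block is the multi-field Born–Infeld function, in the auxiliary-matrix form of [11]:

$$\mathcal B(F)=\min_{K>0,\ \theta}\Big[K_{ab}\mathcal F^{ab}-\theta_{ab}\mathcal G^{ab}+\tfrac12\operatorname{tr}\big(K^{-1}+\beta^2K+\beta^2\theta K^{-1}\theta\big)\Big].\tag{5.1}$$

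It is Lorentz and gauge invariant. Appendix A proves two properties of it.

**(a)** $\mathcal B$ is smooth on the open set where the minimum is attained. At fixed $B$ this set is nonempty, bounded and convex, $\mathcal B$ is concave in $E$, and $|\partial_E\mathcal B|\to\infty$ at its boundary.

**(b)** At every point of this set there is a $v$, $|v|<1$, such that along each line $(\delta E,\delta B)=(b\times v,\ b)$,

$$\delta^2\mathcal B\ge0,\qquad (\delta\mathcal B)^2\le\operatorname{rank}(b)\,\big(|b|^2-|b\times v|^2\big).\tag{5.2}$$

Here $b=(b^a_i)$ is any $3\times3$ matrix.

For $0<\delta<1$ we put $\beta=\delta^3$ and define

$$\boxed{\,\mathcal L=-\mathcal F-\psi(\mathcal B)\,},\qquad \psi'(s)=\tfrac14\Big(2-s+\sqrt{(2-s)^2+\delta^2}\Big),\qquad \psi(3\beta)=0.\tag{5.3}$$

Since $\mathcal B(0)=3\beta$, the vacuum energy vanishes. For all $s$,

$$\psi'>0,\qquad -\tfrac12<\psi''<0.\tag{5.4}$$

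By (a) and (5.4), $\mathcal L_{EE}\ge1$. At fixed $B$ the function $\mathcal B$ is bounded above, so $\psi'(\mathcal B)$ has a positive lower bound. Hence $D=E-\psi'\partial_E\mathcal B$ diverges at the boundary of the bounded convex domain. By the Legendre theorem stated in Appendix A, $E\mapsto D$ is a bijection onto $\mathbb R^9$. The energy is therefore smooth for all $(D,B)$.

The concave increasing function $\psi$ lies below its tangents. Combining this with (5.1) shows that $\mathcal L$ has the form (4.1), with coupling matrix $1+\psi'K>0$.

To prove stability, we write the second variation of (2.1) as

$$\delta^2\mathcal E=\max_e\big(2\,\delta D\cdot e-\mathcal L''[e,\delta B]\big),$$

where $\mathcal L''[e,\delta B]$ is the second derivative of $\mathcal L$ in the direction $(e,\delta B)$. Choose $e=\delta B\times v$ with $v$ from (b). Then $2\,\delta D\cdot e=\delta^2(v\cdot P)$. A transverse $\delta B$ has rank at most two, so

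$$\begin{aligned}\delta^2(\mathcal E-v\cdot P)&\ge|\delta B|^2-|\delta B\times v|^2+\psi'\delta^2\mathcal B+\psi''(\delta\mathcal B)^2\\&\ge(1+2\psi'')\big(|\delta B|^2-|\delta B\times v|^2\big).\end{aligned}\tag{5.5}$$

This is positive for $\delta B\ne0$. For $\delta B=0$ the left-hand side equals $\delta D\cdot\mathcal L_{EE}^{-1}\delta D$. Thus (2.4) holds strictly. Consequently $JW$ is diagonalisable with real eigenvalues, and the equations are hyperbolic on every background.

To prove causality, suppose that (2.3) has a solution with $|c|>1$. These equations imply

$$\mathcal L''[\delta E,\delta B]=\delta D\cdot\delta E-\delta H\cdot\delta B=0.$$

By (4.1), $\mathcal L''$ is at least the second variation of the quadratic Lagrangian that touches $\mathcal L$ at the background. Its $\theta$-term vanishes for $\delta B=n\times\delta E/c$, because $\theta$ is symmetric. Its remaining term is at least $(1-c^{-2})K_{ab}\,\delta E^a\cdot\delta E^b$. Hence $\delta E=\delta B=0$, and there is no superluminal wave.

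***The theory (5.3) is therefore polarisable, stable and causal for all values of $D$ and $B$.*** The proof does not involve the gauge coupling, so it also covers three Abelian fields.

## 6 *The Parameter Space of the Type I–IV Solutions*

The homogeneous and isotropic SU(2) field is [3, 13]

$$E^a_i=E\delta^a_i,\qquad B^a_i=B\delta^a_i,\qquad E=\frac{\dot\phi}{ga},\qquad B=\frac{\phi^2-k}{ga^2}.\tag{6.1}$$

The minimiser in (5.1) is unique, so $K$ and $\theta$ are multiples of the identity. With $E=\beta\sin\chi$, $|\chi|<\pi/2$, and $R=\sqrt{\beta^2+B^2}$, we find

$$\mathcal B=3R\cos\chi,\qquad D=E+\frac{\psi'R}{\beta}\tan\chi,\qquad H=B+\frac{\psi'B}{R}\cos\chi.\tag{6.2}$$

The energy, the pressure and the Yang–Mills equation are

$$\epsilon=3DE-\mathcal L,\qquad \epsilon+p=2(DE+BH),\qquad \frac{d}{dt}(a^2D)=-2a\phi H.\tag{6.3}$$

For $k=\pm1$ the last equation is solved exactly by $\phi=0$. This is a purely chromomagnetic field with $|B|=1/(ga^2)$. Define

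$$L^{-2}=\frac{8\pi G}3,\qquad \tau=\frac tL,\qquad \tilde a=\sqrt g\,a,\qquad \gamma^2=gL^2.$$

In ordinary units $\gamma^2=3g/(8\pi G\mu^2)$. The Friedmann equation becomes

$$\Big(\frac{d\tilde a}{d\tau}\Big)^2=U(\tilde a)-k\gamma^2,\qquad U=\tilde a^2\epsilon=\frac3{2\tilde a^2}+\tilde a^2\,\psi\Big(3\sqrt{\beta^2+\tilde a^{-4}}\Big)>0.\tag{6.4}$$

The expansion accelerates where $U'>0$, and $w=-\frac13-\tilde aU'/(3U)$.

As $\delta\to0$, $\psi'(s)$ tends uniformly to $\max(1-s/2,\,0)$. So $U$ and $U'$ converge, uniformly on compact subsets of $(0,\infty)$, to $U_0$ and $U_0'$, where

$$U_0=\begin{cases}\tilde a^2+\dfrac3{2\tilde a^2},&\tilde a^2\le\frac32,\\[2mm]3-\dfrac3{4\tilde a^2},&\tilde a^2\ge\frac32.\end{cases}\tag{6.5}$$

This function has its minimum $\sqrt6$ at $\tilde a_c^2=\sqrt{3/2}$, and $U_0'>0$ for all $\tilde a>\tilde a_c$. Three consequences follow.

- For any given $\mathcal N$ and small enough $\delta$, the potential $U$ increases over more than $\mathcal N$ e-foldings.
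- At $\tilde a^2=3/2$ we have $U_0=5/2$ and $\tilde aU_0'=1$, so $w\to-7/15$.
- The ratio $U_0(\infty)/U_0(\tilde a_c)$ equals $\sqrt{3/2}$.

***Both constants in (1.4) are therefore optimal.*** In particular, the strong energy condition fails in an everywhere causal theory.

For fixed $\delta$ the acceleration eventually ends. At weak fields $\mathcal L\simeq-K_0\mathcal F$ with $K_0=1+\psi'(3\beta)/\beta$, and $U\simeq3K_0/(2\tilde a^2)\to0$.

For $k=1$ the four types of [1] now appear with positive energy density. Let $\gamma_c^2$ be the minimum of $U$ on $(0,2]$, so that $\gamma_c^2\to\sqrt6$. For small $\delta$ the solutions are as follows.

| Type | Region | Evolution |
|---|---|---|
| I | $\gamma^2>\sqrt6$, inner branch | Starts at $\tilde a=0$ and recollapses |
| II | $\sqrt6<\gamma^2<3$, outer branch | Bounces and accelerates for $\mathcal N$ e-foldings |
| III | $\gamma^2=\gamma_c^2$ | Starts at $\tilde a=0$ and approaches a static universe |
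| IV | $\gamma^2<\sqrt6$ | Starts at $\tilde a=0$, decelerates, then accelerates for $\mathcal N$ e-foldings |

The Type II bounce occurs at the root of $U=\gamma^2$ at which $U'>0$. This root persists for small $\delta$ because it is a simple root for $U_0$. Since $U\to0$ at infinity, $\tilde a$ stays in a compact subinterval of $(0,\infty)$ for all times. The space-time is thus nonsingular and geodesically complete. For $5/2\le\gamma^2<3$ its limiting form is

$$\tilde a^2=\frac3{4(3-\gamma^2)}+(3-\gamma^2)\tau^2.\tag{6.6}$$

For $k=1$ the field $\phi=0$ lies on the sphaleron barrier [13], and we do not claim that it is stable under homogeneous perturbations. For $k=-1$ and every $\gamma$, the solution of (6.4) passes through the accelerating stage and expands forever.

## 7 *Flat Geometry, $k=0$*

In flat space the non-Abelian interaction generates an electric field. We show that it does not spoil the acceleration, for any fixed gauge coupling. For $\phi>0$, equations (1.1), (6.1) and (6.3) give

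$$\frac{d\ln(a^2B)}{d\ln a}=\frac{2\gamma E}{\sqrt{B\epsilon}},\qquad \frac{dD}{d\ln a}=-2D-2\gamma H\sqrt{\frac B\epsilon}.\tag{7.1}$$

Fix $\gamma$, $B_1>0$ and $\mathcal N$. Start from $B=B_1$, $D=0$, and follow the solution for $\mathcal N$ e-foldings. The estimates below are uniform as $\delta\to0$.

As long as $B$ lies in $[\frac12B_1e^{-2\mathcal N},\,2B_1]$, equations (2.1) and (6.2) give

$$\epsilon\ge-\mathcal L(0,B)\ge\tfrac32B^2,\qquad 0<H\le B+\psi'(0),\qquad |E|<\beta.$$

By (7.1), $D$ remains bounded and $a^2B$ changes by a relative amount $O(\beta)$. So for small $\delta$ the field $B$ does not leave this interval.

On the corresponding bounded range of $\mathcal B$ we have $\psi'\ge\text{const}\cdot\delta^2$. Then (6.2) gives $\tan\chi=O(\beta/\delta^2)=O(\delta)$. By (6.3), $\epsilon$ and $p$ converge uniformly to the values determined by (6.5), with $\tilde a=B^{-1/2}$.

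Choose $B_1<\sqrt{2/3}$, so that $\tilde a>\tilde a_c$ from the start. Then ***for small $\delta$ the exact flat solution has $\epsilon>0$ and $\ddot a>0$ during all $\mathcal N$ e-foldings.*** If in addition $B_1>2/3$, it passes through $B=2/3$, where $w$ is as close to $-7/15$ as we wish. The limiting evolution is

$$\tilde a^2=\begin{cases}\sqrt{3/2}\,\sinh2\tau,&\tilde a^2\le\frac32,\\ \frac14+3(\tau-\tau_1)^2,&\tilde a^2\ge\frac32,\end{cases}\tag{7.2}$$

where $\tau_1$ is fixed by continuity.

It remains to establish the exit at fixed $\delta$. By (4.6),

$$\dot\epsilon=-3\,\frac{\dot a}a\,(\epsilon+p)\le-\frac{8}{5L}\,\epsilon^{3/2}.\tag{7.3}$$

The energy bounds $B$, and it bounds $D$ by (2.1) with the trial values $E=\pm\beta/2$. It vanishes only at $D=B=0$. The solution therefore exists for all later times, and $(D,B)\to0$.

Near the origin $\mathcal E\simeq\frac32(D^2/K_0+K_0B^2)$, so $w\to1/3$. The same gauge field that accelerated the universe turns into radiation.

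During the acceleration $\epsilon-3p>0$, so Grishchuk's necessary condition for the amplification of gravitational waves [16] holds, as in [1]. The spectrum depends on the mixing with the helicity-two gauge modes [5] and is not computed here.

## *Appendix A*

We prove (a) and (b) for $\beta=1$. The general case follows from $\mathcal B_\beta(F)=\beta\,\mathcal B_1(F/\beta)$. The argument extends to three fields the idea of Brenier and Serre [12] of treating the momentum density as an independent variable.

We use the following Legendre theorem [15, Theorem 26.5]. Say that a function is of Legendre type if it is differentiable and strictly convex on an open convex set, and its gradient diverges at the boundary. The convex conjugate of such a function is again of Legendre type, and the gradient maps the open set bijectively onto the interior of the domain of the conjugate.

The potential in (5.1) is $\frac12\operatorname{tr}M$, with $M$ from (4.2). The second variation of $\operatorname{tr}\xi^TK^{-1}\xi$ is $2\operatorname{tr}\eta^TK^{-1}\eta$, where $\eta=\delta\xi-\delta K\,K^{-1}\xi$. Applying this to $\xi=1$ and $\xi=\theta$ shows that $\operatorname{tr}M$ has a positive definite Hessian in $(K,\theta)$. Hence the minimiser in (5.1) is unique and depends smoothly on $F$, on an open set.

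Let $Z$ be the $6\times3$ matrix with a $3\times3$ block $d$ above $B$, and define

$$h(d,B)=\min_{K>0,\ \theta}\tfrac12\operatorname{tr}\big[M(1+ZZ^T)\big].\tag{A.1}$$

The matrices $M$ are exactly the positive symmetric matrices that are symplectic with respect to $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

By Williamson's theorem [14], $1+ZZ^T=\Sigma\operatorname{diag}(\nu,\nu)\Sigma^T$ with $\Sigma$ symplectic. Here $\pm i\nu_j$, with $\nu_j>0$, are the eigenvalues of $\Omega(1+ZZ^T)$. The positive symplectic matrix $M'=\Sigma^TM\Sigma$ obeys $M'_{jj}M'_{j+3,j+3}\ge1$. So the minimum in (A.1) is attained at $M'=1$ and equals $\sum_j\nu_j$. It is nondegenerate by the same Hessian formula, so $h$ is smooth.

The numbers $\pm i\nu_j$ are also the nonzero eigenvalues of the antisymmetric $9\times9$ matrix

$$A=(1,Z)^T\Omega\,(1,Z)=\begin{pmatrix}\Omega&\Omega Z\\Z^T\Omega&Z^T\Omega Z\end{pmatrix},\qquad (Z^T\Omega Z)_{ij}=\varepsilon_{ijk}(d\times B)_k.$$

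Thus $2h$ is the sum of the singular values of $A$. It is the maximum of $\operatorname{tr}Q^TA$ over antisymmetric $Q$ with $Q^TQ\le1$.

Fix $(d,B)$ and choose the maximising $Q$ that vanishes on the kernel of $A$. Write its last three columns as three stacked $3\times3$ blocks $r$, $-e$ and $\hat v$, where $\hat v_{ij}=\varepsilon_{ijk}v_k$.

The range of $A$ consists of the vectors $(\xi,Z^T\xi)$, so it contains no nonzero vector $(0,y)$. Therefore $|Q(0,y)|<|y|$ for $y\ne0$, that is,

$$r^Tr+e^Te<\Gamma\equiv1-\hat v^T\hat v.\tag{A.2}$$

In particular $|v|<1$. Using the same $Q$ for any other field $(d',B')$, we obtain

$$h(d',B')\ge r_0+r\cdot B'+d'\cdot(e+B'\times v),\tag{A.3}$$

with a constant $r_0$ and with equality at $(d,B)$. Hence $h$ is convex in $d$, and $\partial_dh=e+B\times v$ is bounded at fixed $B$.

At fixed $K,\theta$, the minimum over $d$ of $\frac12\operatorname{tr}Z^TMZ-d\cdot E$ is attained at $d=KE+\theta B$. It equals $K_{ab}\mathcal F^{ab}-\theta_{ab}\mathcal G^{ab}$. Interchanging the minimisations gives

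$$\mathcal B(E,B)=\inf_d\big[h(d,B)-d\cdot E\big].\tag{A.4}$$

This infimum is attained exactly when the one in (5.1) is, and then at a unique $d$. So $d\mapsto E=\partial_dh$ is injective and $h$ is strictly convex in $d$. The Legendre theorem now gives (a).

Finally, let $E=e+B\times v$ be the field that corresponds to $d$. By (A.3) and (A.4), for every $b$,

$$\mathcal B(E+b\times v,\ B+b)\ge\mathcal B(E,B)+r\cdot b.\tag{A.5}$$

Along this line, therefore, $\delta\mathcal B=r\cdot b$ and $\delta^2\mathcal B\ge0$.

By (A.2), $r=r_1\Gamma^{1/2}$ with $\|r_1\|\le1$. So $|r\cdot b|$ is at most the sum of the singular values of $b\,\Gamma^{1/2}$. The Cauchy–Schwarz inequality gives

$$(r\cdot b)^2\le\operatorname{rank}(b)\,|b\,\Gamma^{1/2}|^2=\operatorname{rank}(b)\big(|b|^2-|b\times v|^2\big),$$

which proves (b).
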